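\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[right=2cm,left=2cm,height=23cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{THE}{Theorem}
\newtheorem*{FCT}{Fact}
\newtheorem*{PROP}{Proposition}
\newtheorem*{COR}{Corollary}
\numberwithin{equation}{section}

\def\Ga{\Gamma}
\def\ga{\gamma}
\def\la{\lambda}
\def\e{\varepsilon}
\def\EE{{\mathbb{E}}}
\def\R{{\mathbb{R}}}
\def\DD{{\mathcal{D}}}
\def\LL{{\mathcal{L}}}
\def\ii{\mathrm{i}}
\def\lp{\left(}
\def\rp{\right)}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}

\title{On the real zeros of Le Roy functions and related multiplier sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Le Roy function $\sum z^n/(n!)^\ga$ has only real zeros if and only if $\ga=1$ or $\ga\ge 2.$ This comes from a general criterion: if $\Psi$ is the Laplace exponent of a spectrally negative L\'evy process with positive mean, then $1/(\Psi(1)\cdots\Psi(n))$ is a multiplier sequence in the sense of P\'olya and Schur. By the same method, we prove that $\log(n+2)/n!$ is a multiplier sequence, and that for $s>0$ the sequence $n^s/n!$ is one if and only if $s\ge 1/2.$ This answers two questions arising in the work of G.~Csordas and T.~Forg\'acs.
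\end{abstract}

\maketitle

\section{Introduction and statement of the results}

In the article \cite{BS}, Bosch and Simon established the infinite divisibility of all negative powers of the Beta distribution. In the hardest case, their method is to form the quotient of two consecutive moments and to recognize in it the Laplace exponent of a L\'evy process without positive jumps. Such exponents also appear here, in the coefficients of power series whose zeros we locate. Our main example is the function
$$\LL_\ga(z)\;=\;\sum_{n\ge 0}\frac{z^n}{(n!)^\ga},\qquad \ga>0,$$
which was introduced by Le Roy \cite{LR}. Since $\LL_1(z)=e^z$ and $\LL_2(-z^2/4)$ is the Bessel function $J_0(z),$ these two functions have no zero off the real line. The problem is to find the other values of $\ga$ having this property.

Recall that $(\mu_n)_{n\ge 0}$ is a multiplier sequence if, whenever a real polynomial $\sum a_nz^n$ has only real zeros, the polynomial $\sum\mu_na_nz^n$ has only real zeros or vanishes identically. The termwise product of two multiplier sequences is another one. We will use the classical characterization of \cite{PS}, and we refer to \cite{CC} for a modern account.

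\begin{FCT}[\bf P\'olya-Schur] For a non-negative sequence $(\mu_n)$ which is not identically zero, the following are equivalent.
\begin{enumerate}
\item $(\mu_n)$ is a multiplier sequence.
\item For every $N\ge 1,$ the polynomial $\sum_n\binom{N}{n}\mu_nz^n$ has only real zeros or vanishes identically.
\item The series $\sum_n\mu_nz^n/n!$ defines an entire function, which is a locally uniform limit of polynomials having only real non-positive zeros.
\end{enumerate}
\end{FCT}

This characterization translates one question on zeros into another, and there are few sufficient conditions which can be read off the sequence itself. Laguerre's theorem asks for an interpolation of $(\mu_n)$ by an entire function of the Laguerre-P\'olya class with non-positive zeros - see \cite{CC}. Applied to $1/\Ga(1+u),$ it settles our problem when $\ga$ is an integer, but the other powers of this function are not entire. Hutchinson's theorem \cite{H} asks that the Taylor coefficients satisfy $a_n^2/(a_{n-1}a_{n+1})\ge 4,$ and its refinements - see e.g. \cite{KLV} - also keep this ratio away from 1. For $\LL_\ga,$ the ratio is $(1+1/n)^\ga$ and tends to 1. The asymptotic expansions of $\LL_\ga$ - see Chapter 8 in \cite{O} and \cite{G} - inform on the large zeros only. The closest result we know is Wiman's assertion that the Mittag-Leffler function $\sum z^n/\Ga(1+\ga n)$ has only real zeros for $\ga\ge 2,$ for which we refer to \cite{OP,PoS}. There, one can split the function into explicit exponentials and a remainder, and no such formula is at hand for $\LL_\ga.$ We are not aware of an earlier solution to our problem for any non-integer $\ga>2.$

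Let us first introduce the class $\DD$ of those functions $\Psi$ which are continuous on $\{\Re(u)\ge 0\},$ holomorphic on $\{\Re(u)>0\},$ real on $[0,+\infty),$ and such that
$$\Re(\Psi(\ii\omega))\,\le\,0\quad\mbox{for all $\omega\in\R,$}\qquad\quad \Psi(u)\,=\,O(|u|^r)\quad\mbox{as $|u|\to\infty,$ for some $r<3.$}$$
This is a convex cone. It contains the Laplace exponent $\Psi(u)=\log\EE[e^{uZ_1}]$ of every spectrally negative L\'evy process $Z$ (SNLP for short). Indeed, the L\'evy-Khintchine formula gives $\Psi(u)=O(|u|^2),$ and one has $\Re(\Psi(\ii\omega))=\log|\EE[e^{\ii\omega Z_1}]|\le 0$ - see Chapter 7 in \cite{B} for background.

\begin{THE} Let $\Psi\in\DD$ and $c>1/2$ be such that $\Psi(c)>0.$ Then
$$\mu_0\,=\,1,\qquad\mu_n\;=\;\frac{1}{\Psi(c)\Psi(c+1)\cdots\Psi(c+n-1)},\quad n\ge 1,$$
defines a positive multiplier sequence, and all zeros of $\sum\mu_nz^n/n!$ are negative and simple.
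\end{THE}

When $Z$ is an SNLP with positive mean, this is a statement on its perpetuity $I=\int_0^\infty e^{-Z_t}dt.$ The identity of Bertoin and Yor \cite{BY} on which \cite{BS} relies reads $\Psi(u)=u\,\EE[I^{-u-1}]/\EE[I^{-u}]$ for $u>0.$ Hence, Theorem 1 shows that for every $c>1/2,$
\begin{equation}
\label{Perp}
\frac{1}{\Ga(n+c)\,\EE[I^{-n-c}]}\quad\mbox{is a multiplier sequence.}
\end{equation}
The choice of a stable process leads to the solution of our problem.

\begin{THE} The function $\LL_\ga$ has only real zeros if and only if $\ga=1$ or $\ga\ge 2.$ For $\alpha>0,$ the sequence $(n!)^{-\alpha}$ is a multiplier sequence if and only if $\alpha\ge 1.$
\end{THE}

The new part of this theorem is the if part. The converse follows from a known asymptotic estimate, which we will derive anew. Recall that the law on the integers with weights proportional to $x^n/(n!)^\ga$ is called the Conway-Maxwell-Poisson distribution \cite{SMK}.

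\begin{COR} For $x,\ga>0,$ the Conway-Maxwell-Poisson distribution is that of a sum of independent Bernoulli random variables if and only if $\ga\ge 2.$ Moreover, the polynomials
$$\sum_{n=0}^N\binom{N}{n}^{\!\ga} z^n,\qquad N\ge 1,$$
all have only real zeros if and only if $\ga=1$ or $\ga\ge 2.$
\end{COR}

Second, let us consider sequences $g(n)/n!$ where $g$ has a branch point. Csordas and Forg\'acs \cite{CF} undertook their study, with $g(n)=\log(n+2)$ and $g(n)=n^s$ as the leading examples. They obtained a multiplier sequence in which the logarithm is replaced by shifted harmonic numbers. To the best of our knowledge, the case of the logarithm itself and the determination of the admissible exponents $s$ have remained open. Recall that a Thorin-Bernstein function is a function
$$\varphi(u)\;=\;q\,+\,au\,+\,\int_0^\infty\log(1+u/t)\,U(dt)$$
with $q,a\ge 0$ and $U$ a non-negative measure on $(0,+\infty)$ integrating $\log(1+1/t).$ For $q=0,$ these are the Laplace exponents of the generalized Gamma convolutions - see \cite{Bd,SSV}.

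\begin{THE} For every non-zero Thorin-Bernstein function $\varphi,$ the sequence $\varphi(n+1)/n!$ is a multiplier sequence. In particular, $\log(n+2)/n!$ is a multiplier sequence.
\end{THE}

This covers $(n+1)^s/n!$ for $s\in(0,1].$ Our last result shows that without the shift, a threshold appears.

\begin{THE} For $s>0,$ the sequence $n^s/n!$ is a multiplier sequence if and only if $s\ge 1/2.$
\end{THE}

Let us briefly describe the arguments. For Theorem 1, we deform $\Psi$ inside $\DD$ into the exponent of a pure drift, whose associated polynomials are those of Laguerre. As in the classical continuity method for special functions, it is enough to rule out a collision of two zeros. This is achieved by an energy identity in the spirit of Sonin's method - see Chapter 7 in \cite{Sz} - combined with the dissipativity of the generator of $Z.$ The latter takes the form of a matrix inequality, which for power functions is due to Bhatia and Sano \cite{BhS}. Theorems 2 and 3 are applications of Theorem 1. In Theorem 4 the relevant function $\Psi$ has a cut inside the half-plane, whose contribution must be given a sign. The proofs occupy Section 2, and Section 3 gathers some complements.

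\section{Proofs}

\subsection{Proof of Theorem 1} We begin with the matrix inequality. Let $0<\la_1<\cdots<\la_m,$ and let $d_1,\ldots,d_m$ be real numbers with sum zero. We claim that
\begin{equation}
\label{Diss}
S\;=\;\sum_{j,k}\frac{d_jd_k\,\Psi(\la_k)}{\la_j+\la_k}\;\le\;0.
\end{equation}
Introduce the rational function
\begin{equation}
\label{Rat}
R(u)\;=\;\sum_k\frac{d_k}{\la_k-u},
\end{equation}
which is $O(|u|^{-2})$ at infinity because $\sum d_k=0.$ In the right half-plane, the function $\Psi(u)R(u)R(-u)$ is $O(|u|^{r-4})$ with $r-4<-1.$ Its only possible poles there are the $\la_k,$ with residues $-d_k\Psi(\la_k)R(-\la_k),$ and these residues add up to $-S.$ Integrate along the imaginary axis and close the contour to the right, clockwise. Since $R(-\ii\omega)$ is the conjugate of $R(\ii\omega),$ taking real parts gives
\begin{equation}
\label{Planch}
S\;=\;\frac{1}{2\pi}\int_\R\Re(\Psi(\ii\omega))\,|R(\ii\omega)|^2\,d\omega,
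\end{equation}
which proves (\ref{Diss}).

Choosing $m=2$ and $d_1=-d_2=1,$ we get
$$\frac{\la_2-\la_1}{2(\la_1+\la_2)}\lp\frac{\Psi(\la_1)}{\la_1}-\frac{\Psi(\la_2)}{\la_2}\rp\;\le\;0,$$
so that $\Psi(u)/u$ is non-decreasing on $(0,+\infty).$ From now on we set $\la_k=k+c-1$ for $k\ge 1.$ We have $\Psi(\la_k)\ge\la_k\Psi(c)/c>0,$ whence $\mu_n$ is positive and decays faster than any geometric sequence. Observe also that (\ref{Diss}) extends to infinite sequences such that $\sum d_k=0$ and $\sum k^3|d_k|<\infty.$ To see this, keep the first $m$ terms, replace $d_1$ by $-(d_2+\cdots+d_m),$ and let $m\to\infty.$

\medskip

For $\e\in\{0,1,1/2,1/3,\ldots\},$ consider the entire function
$$F_\e(z)\;=\;\sum_{n\ge 0}\lp\prod_{i=0}^{n-1}(1-\e i)\rp\frac{\mu_nz^n}{n!}\cdot$$
One has $F_0(z)=\sum\mu_nz^n/n!$ and $F_{1/N}(Nz)=\sum\binom{N}{n}\mu_nz^n.$ None of these functions vanishes on $[0,+\infty),$ and we next show that none has a multiple zero on $(-\infty,0).$

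Suppose that $-x$ is such a zero, and write $P(v)=F_\e(-xv)=\sum p_nv^n.$ Then
$$\sum_{n\ge 0}p_n\;=\;\sum_{n\ge 0}np_n\;=\;0\qquad\mbox{and}\qquad k\,\Psi(\la_k)\,p_k\;=\;-x\,(1-\e(k-1))\,p_{k-1},\quad k\ge 1.$$
We may apply (\ref{Diss}) to $d_k=kp_k.$ Set $\delta=2c-1>0$ and $n=k-1,$ so that $\la_j+\la_k=j+n+\delta.$ The recurrence relation transforms $S$ into
$$S\;=\;-x\sum_{j,n\ge 0}\frac{j(1-\e n)}{j+n+\delta}\,p_jp_n.$$
By symmetry in $(j,n),$ the fraction $j/(j+n+\delta)$ can be replaced by $1/2-\delta/(2(j+n+\delta))$ in the term not involving $\e.$ Since $\sum p_n=0,$ we obtain
\begin{eqnarray*}
S & = & \frac{x\delta}{2}\sum_{j,n\ge 0}\frac{p_jp_n}{j+n+\delta}\;+\;x\e\sum_{j,n\ge 0}\frac{jp_j\,np_n}{j+n+\delta}\\
& = & x\int_0^1\lp\frac{\delta}{2}\,P(v)^2\,+\,\e\,v^2P'(v)^2\rp v^{\delta-1}\,dv\;>\;0.
\end{eqnarray*}
This contradicts (\ref{Diss}).

\medskip

Fix now $N\ge 1.$ For $\tau\in[0,1],$ the function $\Psi_\tau(u)=(1-\tau)u+\tau\Psi(u)$ belongs to $\DD$ and is positive at $c.$ Let $Q_\tau$ be the polynomial $\sum\binom{N}{n}\mu_nz^n$ built on $\Psi_\tau$ instead of $\Psi.$ It has degree exactly $N,$ its coefficients are continuous in $\tau,$ and by the previous step it has no multiple real zero. Let $T$ be the set of those $\tau$ for which $Q_\tau$ has only real zeros. This set is closed by the continuity of the zeros. It is open in $[0,1],$ since $N$ simple real zeros remain real under a small real perturbation. Last, it contains $0$ because
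$$Q_0(-x)\;=\;\sum_{n=0}^N\binom{N}{n}\frac{(-x)^n}{c(c+1)\cdots(c+n-1)}$$
is a multiple of the Laguerre polynomial $L_N^{(c-1)}(x),$ with $c-1>-1.$ Therefore $T=[0,1]$ and $Q_1$ has only real zeros.

By the P\'olya-Schur theorem, $(\mu_n)$ is a multiplier sequence. By Hurwitz's theorem the zeros of $F_0$ are then real, and we have already seen that its real zeros are negative and simple. \qed

\subsection{Proof of Theorem 2} For $\alpha\in[1,2],$ the function $\Psi(u)=u^\alpha$ is in $\DD,$ because $\Re(\Psi(\ii\omega))=|\omega|^\alpha\cos(\pi\alpha/2).$ For $\alpha>1$ it is the exponent of a spectrally negative stable process. Theorem 1 with $c=1$ shows that $(n!)^{-\alpha}$ is a multiplier sequence. Multiplying repeatedly by the multiplier sequence $1/n!,$ we reach every $\alpha\ge 1.$ Hence $\LL_\ga$ has only real zeros for every $\ga=1+\alpha\ge 2.$ The case $\ga=1$ is plain.

Both converses will follow if we show that $\LL_\ga$ has non-real zeros for $\ga\in(0,1)\cup(1,2).$ We start from
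$$\LL_\ga(-x)\;=\;\frac{1}{2\pi\ii}\int_{\Re(z)=1/2}\frac{\pi}{\sin(\pi z)}\,\frac{x^{-z}}{\Ga(1-z)^\ga}\,dz,\qquad x>0.$$
To check this formula, move the line of integration to $\Re(z)=1/2-m$ and collect the residues at the non-positive integers. The remaining integral tends to zero as $m\to\infty,$ since $\ga<2$ and
$$|\Ga(m+1/2+\ii t)|\;\ge\;\Ga(m+1/2)\,(\cosh\pi t)^{-1/2}.$$
The integrand can be written $(1-z)^{\ga-1}H(z)x^{-z},$ where $H(z)=\Ga(z)\Ga(2-z)^{1-\ga}$ is holomorphic on $\{0<\Re(z)<2\}$ and $H(1)=1.$ By Stirling's formula, it decays exponentially as $|\Im(z)|\to\infty.$ Moving the line to $\Re(z)=3/2,$ with a detour around the segment $[1,3/2],$ we find
$$\LL_\ga(-x)\;=\;\frac{\sin(\pi\ga)}{\pi}\int_1^{3/2}(z-1)^{\ga-1}H(z)\,x^{-z}\,dz\;+\;O(x^{-3/2})\;\sim\;\frac{1}{\Ga(1-\ga)\,x\,(\log x)^\ga}$$
as $x\to+\infty.$ In particular, $\LL_\ga$ has finitely many real zeros. This function has finite order $1/\ga,$ so that if it had no other zero, it would be of the form $Pe^Q$ with $P,Q$ real polynomials. Such a form is incompatible with the above estimate. \qed

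\subsection{Proof of Theorem 3} Like every Bernstein function, $\varphi$ extends continuously to $\{\Re(u)\ge 0\},$ holomorphically inside, with $\varphi(u)=O(|u|)$ at infinity. On this half-plane one has $|1+(u+1)/t|\ge 1+1/t$ for all $t>0,$ whence $\Re(\varphi(u+1))\ge\varphi(1)>0.$ Therefore, the function
$$\Psi(u)\;=\;\frac{u\,\varphi(u)}{\varphi(u+1)}\;=\;u\;-\;\frac{u\,(\varphi(u+1)-\varphi(u))}{\varphi(u+1)}$$
has the regularity required in $\DD,$ and is $O(|u|^2).$ Take $u=\ii\omega$ with $\omega>0.$ The two numbers
$$\varphi(u+1)\qquad\mbox{and}\qquad u\,(\varphi(u+1)-\varphi(u))\;=\;au\;+\;\int_0^1\!\!\int_0^\infty\frac{u}{u+v+t}\,U(dt)\,dv$$
have non-negative real and imaginary parts. Their quotient has hence a non-negative real part, and $\Re(\Psi(\ii\omega))\le 0.$ The case $\omega\le 0$ follows by conjugation and continuity, so that $\Psi\in\DD.$ It remains to apply Theorem 1 with $c=1,$ for which
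$$\mu_n\;=\;\frac{\varphi(n+1)}{\varphi(1)\,n!}\cdot$$
The last assertion is the case $\varphi(u)=\log(1+u).$ \qed

\subsection{Proof of Theorem 4} For an entire function $f(x)=\sum a_nx^n$ and $s>0,$ we set $\theta^sf(x)=\sum n^sa_nx^n.$ When $s\in(0,1),$ the L\'evy-Khintchine formula for $n^s$ yields
\begin{equation}
\label{Mar}
\theta^sf(x)\;=\;\frac{s}{\Ga(1-s)}\int_0^\infty(f(x)-f(xe^{-t}))\,\frac{dt}{t^{1+s}}\cdot
\end{equation}
Since $(n)_{n\ge 0}$ is a multiplier sequence by Rolle's theorem, we need only consider $s<2.$ We distinguish three cases.

\medskip

\noindent{\em The case $s<1/2.$} Set $B(x)=\sum n^s(-x)^n/(n!)^2$ and $h(y)=J_0(2e^{y/2}).$ By (\ref{Mar}),
$$B(e^y)\;=\;\frac{s}{\Ga(1-s)}\int_0^\infty(h(y)-h(y-t))\,\frac{dt}{t^{1+s}}\cdot$$
We have $|h|\le 1$ and $h(-\infty)=1.$ Moreover, the boundedness of $\sqrt{x}J_0(x)$ and $\sqrt{x}J_1(x)$ gives $|h(y)|\le Ce^{-y/4}$ and $|h'(y)|\le Ce^{y/4}$ on $\R.$

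Let $y\to+\infty.$ For $t\le 1,$ the difference $h(y)-h(y-t)$ is $O(\min(te^{y/4},e^{-y/4})),$ so that this range contributes $O(e^{(s/2-1/4)y})$ to the integral. The range $1<t\le y/2$ contributes $O(e^{-y/8}).$ By dominated convergence, the last range contributes
$$y^{-s}\int_{1/2}^\infty(h(y)-h(y(1-v)))\,\frac{dv}{v^{1+s}}\;\sim\;-\,\frac{y^{-s}}{s}\cdot$$
Since $s<1/2,$ we get $B(x)\sim-(\log x)^{-s}/\Ga(1-s)$ as $x\to+\infty.$ As $B$ is positive on $(-\infty,0),$ it has finitely many real zeros. Being of order $1/2,$ it has infinitely many zeros. Hence $n^s/n!$ is not a multiplier sequence.

\medskip

\noindent{\em The case $1/2\le s\le 1.$} Fix $N\ge 2$ and consider the shifted Legendre polynomial
$$\ell(x)\;=\;\sum_{n=0}^Na_n(-x)^n,\qquad a_n\;=\;\binom{N}{n}\binom{N+n}{n}\;=\;\frac{1}{(n!)^2}\prod_{i=0}^{n-1}(N(N+1)-i(i+1)).$$
It has $N$ simple zeros in $(0,1),$ and satisfies $|\ell|\le 1$ on $[0,1]$ and $\ell(1)=(-1)^N$ - see \cite{Sz}. We will show that all zeros of the polynomial $Q_s(x)=x^{-1}\theta^s\ell(x),$ of degree $N-1,$ lie in $(0,1).$ This will be enough by the P\'olya-Schur theorem, because
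$$(\theta^s\ell)\lp\frac{-z}{N(N+1)}\rp\;\longrightarrow\;\sum_{n\ge 0}\frac{n^sz^n}{(n!)^2}\qquad\mbox{as $N\to\infty,$}$$
locally uniformly by dominated convergence.

The zeros of $Q_1=\ell'$ are simple and lie in $(0,1).$ For $s<1$ one has $Q_s(0)=-a_1\neq 0,$ and also $Q_s(1)\neq 0$ since the integrand of (\ref{Mar}) has then a constant sign and is not identically zero. Thus, when $s$ decreases from $1$ to $1/2,$ a zero can leave $(0,1)$ only through a collision. It remains to prove that for $s\in[1/2,1),$ the polynomial $Q_s$ has no multiple zero in $(0,1).$

Suppose that $x$ is such a zero and write $P(v)=(\theta^s\ell)(xv)=\sum p_nv^n,$ so that $p_0=0$ and $\sum p_n=\sum np_n=0.$ Set
$$\la_k\,=\,k-1/2,\qquad d_k\,=\,kp_k,\qquad\Psi(u)\,=\,(u+1/2)^{1-s}(u-1/2)^s,$$
and define $S$ and $R$ by the formul\ae\ in (\ref{Diss}) and (\ref{Rat}), with $m=N.$ For every $k\ge 1$ one has
$$k\,\Psi(\la_k)\,p_k\;=\;-x\,(N(N+1)-k(k-1))\,p_{k-1},$$
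both sides being zero for $k=1.$ Therefore,
$$S\;=\;-x\sum_{j,n\ge 1}\frac{j\,(N(N+1)-n(n+1))}{j+n}\,p_jp_n.$$
By symmetry, we may replace $j/(j+n)$ by $1/2$ in the first term, and $(n+1)/(j+n)$ by $1/2+1/(j+n)$ in the second. Using $\sum p_n=\sum np_n=0,$ we are left with
\begin{equation}
\label{Pos}
S\;=\;x\sum_{j,n\ge 1}\frac{jp_j\,np_n}{j+n}\;=\;x\int_0^1vP'(v)^2\,dv\;>\;0.
\end{equation}

On the other hand, $\Psi$ is holomorphic and $O(|u|)$ in the right half-plane slit along $(0,1/2].$ We repeat the contour integration leading to (\ref{Planch}), going now around the slit. The point $\la_1=1/2$ brings no contribution: the integrand is $O(|u-1/2|^{s-1})$ there, and the terms with $k=1$ vanish in $S.$ This gives
\begin{equation}
\label{Slit}
S\;=\;\frac{1}{2\pi}\int_\R\Re(\Psi(\ii\omega))\,|R(\ii\omega)|^2\,d\omega\;-\;\frac{\sin(\pi s)}{\pi}\int_0^{1/2}(1/2+u)^{1-s}(1/2-u)^s\,R(u)R(-u)\,du.
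\end{equation}
For $\omega>0$ and $\vartheta=\arg(1/2+\ii\omega)\in(0,\pi/2),$ the argument of $\Psi(\ii\omega)$ equals
$$(1-s)\vartheta+s(\pi-\vartheta)\;=\;\pi/2\,+\,(2s-1)(\pi/2-\vartheta)\;\in\;[\pi/2,\pi].$$
Hence the first integral in (\ref{Slit}) is non-positive. For the second one, introduce
$$G(v)\;=\;\sum_{n\ge 1}\frac{p_n}{n}\,v^n\;=\;\frac{1}{\Ga(1-s)}\int_0^\infty(\ell(xve^{-t})-1)\,\frac{dt}{t^s},$$
which is non-positive on $[0,1]$ because $\ell\le 1$ there. Let $|u|<1/2$ and $\kappa=u+1/2\in(0,1).$ Since $P(1)=0$ and $P(v)=vG'(v),$ two integrations by parts yield
$$R(u)\;=\;\int_0^1P'(v)\,v^{-\kappa}\,dv\;=\;\kappa\int_0^1G'(v)\,v^{-\kappa}\,dv\;=\;\kappa\,G(1)\,+\,\kappa^2\int_0^1G(v)\,v^{-\kappa-1}\,dv\;\le\;0.$$
Thus $R(u)R(-u)\ge 0$ on $(0,1/2),$ and (\ref{Slit}) implies $S\le 0.$ This contradicts (\ref{Pos}).

\medskip

\noindent{\em The case $1<s<2.$} Fix $N\ge 2$ and let $L(x)=\sum\binom{N}{n}(-x)^n/n!$ be the Laguerre polynomial. By the P\'olya-Schur theorem, we have to show that $\theta^sL$ has only real zeros. Write $\theta^sL=\theta^{s-1}Y$ with $Y(x)=xL'(x).$ The polynomial $Y$ has $N$ simple non-negative zeros, and hence $N-1$ critical points $0<\xi_1<\cdots<\xi_{N-1}$ at which its signs alternate. Laguerre's equation $xL''+(1-x)L'+NL=0$ gives $xY''-xY'+NY=0,$ whence
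$$\lp NY^2+xY'^2\rp'\;=\;(1+2x)\,Y'^2\;\ge\;0\qquad\mbox{on $(0,+\infty).$}$$
This entails $|Y|\le|Y(\xi_i)|$ on $[0,\xi_i].$ By (\ref{Mar}), the value of $\theta^{s-1}Y$ at $\xi_i$ is non-zero and has the sign of $Y(\xi_i).$ Near $+\infty$ the polynomials $\theta^{s-1}Y$ and $Y$ have the same sign, which is opposite to that of $Y(\xi_{N-1}).$ Consequently, $\theta^sL$ has $N-1$ positive zeros. It also vanishes at the origin and has degree $N,$ so that all its zeros are real. \qed

\subsection{Proof of the Corollary} The generating function of the Conway-Maxwell-Poisson distribution is $\LL_\ga(xz)/\LL_\ga(x).$ If $\ga\ge 2,$ it has order $1/\ga<1$ and only negative zeros. Its Hadamard factorization reads $\prod_i(1-\pi_i+\pi_iz)$ with $\pi_i\in(0,1)$ and $\sum\pi_i<\infty,$ which is the required decomposition. Conversely, a non-constant product of this kind has at least one zero and all its zeros are real. By Theorem 2, this forces $\ga\ge 2.$

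For the second assertion, the case $\ga=1$ is clear. If $\ga\ge 2,$ apply the multiplier sequence $(n!)^{1-\ga}$ to $(1+z)^N,$ reverse the order of the coefficients, and apply this sequence again. Each step preserves the reality of the zeros, and the outcome is
$$\sum_{n=0}^N\binom{N}{n}\frac{z^n}{(n!\,(N-n)!)^{\ga-1}}\;=\;(N!)^{1-\ga}\sum_{n=0}^N\binom{N}{n}^{\!\ga}z^n.$$
Conversely, $\sum\binom{N}{n}^\ga(z/N^\ga)^n$ converges locally uniformly to $\LL_\ga(z)$ as $N\to\infty,$ and we conclude by Hurwitz's theorem and Theorem 2. \qed

\section{Further remarks}

\subsection{On the absence of positive jumps} Theorem 1 does not extend to L\'evy processes with positive jumps, even bounded ones. Consider
$$\Psi(u)\;=\;u\,+\,e^{-7A/2}(e^{Au}-1),\qquad A>0,$$
which is the exponent of a Poisson process with jumps of size $A$ and unit drift. It meets all the requirements of $\DD$ except the growth condition. As $A\to\infty,$ one has $\Psi(k)\to k$ for $k\le 3$ and $\Psi(4)\to\infty.$ Taking $c=1,$ we obtain
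$$\sum_{n\ge 0}\frac{\mu_nz^n}{n!}\;\longrightarrow\;1+z+\frac{z^2}{4}+\frac{z^3}{36}$$
locally uniformly. The derivative of this cubic has no real zero, so that the cubic has two non-real zeros. By Hurwitz's theorem, $(\mu_n)$ is not a multiplier sequence for $A$ large.

\subsection{On the eigenfunctions of self-similar Markov processes} Let
$$\psi(u)\;=\;mu\,+\,\sigma u^2\,+\,\int_0^\infty(e^{-ux}-1+ux)\,\Pi(dx)$$
be the exponent of an SNLP with mean $m\ge 0,$ and set $\overline{\Pi}(x)=\Pi(x,+\infty).$ The entire function
$$I_\psi(z)\;=\;\sum_{n\ge 0}\frac{z^n}{\psi(1)\cdots\psi(n)}$$
was introduced by Patie \cite{P} as an eigenfunction of the associated positive self-similar Markov process. Konstantopoulos, Patie and Sarkar \cite{KPS} study the reality of its zeros in connection with the Lee-Yang property, and they obtain it for a family of meromorphic exponents. This property does not always hold, as the case $\psi(u)=u^\ga$ with $1<\ga<2$ shows. Theorem 1 says that it always holds once the coefficients are divided by $n!.$ It also gives the following condition for $I_\psi$ itself, where no analytic structure is imposed on $\Pi.$

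\begin{PROP} Suppose that $\sigma>0$ and that for some $b>0,$
$$m\,+\,\int_0^\infty(1+e^{bx})\,\overline{\Pi}(x)\,dx\;\le\;\sigma b.$$
Then all zeros of $I_\psi$ are negative and simple.
\end{PROP}

\begin{proof} An integration by parts gives $\psi(u)=u\phi(u)$ with
$$\phi(u)\;=\;m\,+\,\sigma u\,+\,\int_0^\infty(1-e^{-ux})\,\overline{\Pi}(x)\,dx.$$
The function $\Psi(u)=\phi(u-b)$ is continuous and $O(|u|)$ on $\{\Re(u)\ge 0\},$ and holomorphic inside. By assumption,
$$\Re(\Psi(\ii\omega))\;=\;m\,-\,\sigma b\,+\,\int_0^\infty(1-e^{bx}\cos(\omega x))\,\overline{\Pi}(x)\,dx\;\le\;0.$$
Hence $\Psi\in\DD.$ Theorem 1 applies with $c=b+1,$ and then $\sum\mu_nz^n/n!=I_\psi(z).$
\end{proof}

In particular, if the jumps have finite variation and some exponential moment, the zeros of $I_\psi$ are real as soon as the Gaussian coefficient is large enough. We do not have a necessary and sufficient condition.

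\subsection{Other remarks} Every explicit perpetuity produces through (\ref{Perp}) a special function with real zeros. Let $\beta_{a,b}$ be a Beta random variable and $s>0.$ Theorem 3 in \cite{BS} states that $\beta_{a,b}^{-s}$ is distributed as the perpetuity of an SNLP with positive mean if and only if $b\wedge s\le 1\le 2a+b+s+bs.$ Under this condition, the Fox-Wright function
$$\sum_{n\ge 0}\frac{\Ga(a+b+s(n+c))}{\Ga(a+s(n+c))\,\Ga(n+c)}\,\frac{z^n}{n!}$$
has therefore only negative and simple zeros, for every $c>1/2.$

\medskip

The restriction $c>1/2$ in Theorem 1 comes from the weight $v^{\delta-1}$ in the energy identity. Multiplier sequences being closed under termwise limits, the value $c=1/2$ still gives one when $\Psi(1/2)>0.$ We do not know what happens in general for $c\in(0,1/2).$

\medskip

Finally, if a polynomial $\sum a_nz^n$ with positive coefficients has only real zeros, then so does $\sum a_n^\ga z^n$ for every integer $\ga\ge 1,$ by Mal\'o's composition theorem - see \cite{CC}. The Corollary shows that this fails for every $\ga\in(1,2),$ and that it holds for every real $\ga\ge 2$ in the case of $(1+z)^N.$ One may ask whether it holds for every real $\ga\ge 2$ and every such polynomial. Our method does not decide this question.

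\end{document}
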